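# Schwinger and Hawking Emission from Kerr–Newman Black Holes as Quantum Tunneling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The tunneling formula in Rindler coordinates gives the Boltzmann factor of a single wave and does not apply to an extremal black hole. We derive the total rate at which a Kerr–Newman black hole emits heavy charged scalars, including the prefactor, uniformly up to and including extremality. The emission is shown to be dominated by the equatorial circular orbit that co-rotates with the horizon. For the extremal hole the rate is an elementary function of the spin and of the charge-to-mass ratio of the particle.

## I. Introduction

A black hole radiates thermally [1], and a static electric field creates pairs [2]. Both effects can be viewed as tunneling [3]. Kim [4] expressed the two rates as contour integrals of the same kind, and obtained the Hawking temperature of a charged black hole and a BTZ black hole from the pole at the horizon in Rindler coordinates. His formula treats one wave, leaves out the potential barrier, and excludes the extremal hole.

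Much more is now known without rotation. The discharge rate for light particles goes back to Refs. [5,6], and the interplay of the two mechanisms was studied in Refs. [7,8,9]. Brown et al. [10] interpreted the exponent as the Boltzmann weight of the top of the barrier. Rakic [11] found the near-extremal spectrum and the total extremal rate, with its prefactor, beyond the light-particle limit.

With rotation, Damour and Ruffini [12] applied Schwinger's formula locally, which requires a large charge-to-mass ratio. Chen, Kim, Sun and Tang [13] solved individual modes in the near-horizon geometry of a near-extremal hole, without summing them. There are also numerical rates [14]. To our knowledge, neither the exponent nor the prefactor of the total rate has been derived for a rotating hole at finite charge-to-mass ratio.

In this paper we derive both. The hole has mass $M$, charge $Q$ and spin parameter $a$, and the scalar has mass $m$ and charge $e$. In Planck units we assume

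$$a,Q>0,\qquad a^2+Q^2\le M^2,\qquad eQ>mM>0,\qquad e\ge\sqrt2\,m. \tag{1}$$

The third condition says that the hole repels a distant particle. The horizons are $r_\pm=M\pm d$ with $d=\sqrt{M^2-a^2-Q^2}$, and the surface gravity is $\kappa=d/(r_+^2+a^2)$. The semiclassical limit is $(m,e)=(\hat m,\hat e)/h$ with $h\to0$. Here $M=1$, and $(a,Q,\hat m,\hat e)$ ranges over a compact subset $\mathcal K$ of (1), which may contain extremal holes. Define

$$S_*=4\pi\max_{z\ge0}\frac{m\sqrt{r_+^4z(1+z)-4a^2z^2(r_++dz)^2}-eQr_+z}{r_++2dz}, \tag{2}$$

where the maximum is over those $z$ for which the root is real.

**Theorem.** *Uniformly on $\mathcal K$, the number of particles of charge $e$ emitted per unit time is*

$$\Gamma=\frac{\Lambda\,\sqrt{\kappa/E''}}{8\pi\,\sin(\pi\Lambda/\kappa)\,\sinh(\pi\Omega_\theta/\kappa)}\;e^{-S_*}\,[1+o(1)]. \tag{3}$$

*Here $E(L)$ is the energy of the unstable equatorial circular orbit with angular momentum $L$. The derivative $E''$, the Lyapunov exponent $\Lambda$ and the vertical frequency $\Omega_\theta$ are evaluated on the orbit that co-rotates with the horizon, and $0<\Lambda<\kappa$. The formula extends continuously to $d=0$, where it reads*

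$$\Gamma=\frac{\varpi^{7/2}\;e^{-2\pi g}}{16\pi^2Mg\,(\varpi^2-\alpha^2g^2)\,\sinh(\pi\nu/\varpi)}\,[1+o(1)], \tag{4}$$

*with $\alpha=a/M$ and*

$$\varpi=\sqrt{e^2Q^2+m^2(4a^2-M^2)},\qquad g=\frac{m^2M^2}{eQ+\varpi},\qquad \nu^2=3\alpha^2g\,[2eQ+(1+4\alpha^2)g]. \tag{5}$$

The factor $\Lambda/\sin(\pi\Lambda/\kappa)$ is familiar from Affleck's theory of thermal activation [15], and $\Lambda\le\kappa$ is the bound discussed by Hashimoto and Tanahashi [16]. The main tasks here are to prove that activation beats every tunneling path under the barrier, and to control the errors when the horizons and turning points merge.

In Sec. II we define the instanton action of a mode, and in Sec. III we find its minimum. In Sec. IV we relate the action to the exact mean number. In Sec. V we sum over modes and treat the non-extremal and the extremal hole. Constants $c,C>0$ depend only on $\mathcal K$.

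## II. Instanton Actions

Let $A=a^2+Q^2$ and $\Delta=r^2-2Mr+A$. For the field $e^{-i\omega t+iL\phi}R(r)\Theta(\theta)$, put $b=L-a\omega$ and $p=\sqrt{\omega^2-m^2}$. The Klein–Gordon equation separates into

$$\Delta(\Delta R')'+PR=0,\qquad P=K^2-G^2, \tag{6}$$

$$K=\omega r^2-eQr-ab,\qquad G=\mu\sqrt\Delta,\qquad \mu=\sqrt{m^2r^2+\lambda},$$

and

$$-\frac{(\sin\theta\,\Theta')'}{\sin\theta}+\Big[\Big(\frac{L}{\sin\theta}-a\omega\sin\theta\Big)^2+m^2a^2\cos^2\theta\Big]\Theta=\lambda\Theta . \tag{7}$$

The eigenvalues of (7) are labeled by $n=0,1,\dots$. Write $K_\pm=K(r_\pm)$. Then $K_+=(r_+^2+a^2)(\omega-\Omega_HL-e\Phi_H)$, where $\Omega_H$ and $\Phi_H$ are the angular velocity and potential of the horizon. Our starting point is Hawking's formula [1],

$$\Gamma=\frac1{2\pi}\sum_{L,n}\int_m^\infty N\,d\omega,\qquad N=\frac{T}{e^{H}-1},\qquad H=\frac{2\pi K_+}{d}, \tag{8}$$

with $T$ the exact absorption probability. At $d=0$ we take $H=\pm\infty$ according to the sign of $K_+$.

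The potential in (7) gives

$$\lambda\ge b^2\ \ (b\ge0),\qquad \lambda\ge L^2\ \ (L<0),\qquad |L|+n\le 2a\omega+\sqrt\lambda . \tag{9}$$

The last bound follows from $\lambda\ge l(l+1)-2a\omega|L|$ with $l=|L|+n$.

For $L>ap$, let $\nu^2=L^2-a^2p^2$ and $\zeta=\cos\theta$. The same potential equals $b^2+(\nu^2\zeta^2+a^2p^2\zeta^4)/(1-\zeta^2)$. Min-max comparison with the Legendre operator of order $\nu$ gives

$$\lambda-b^2\ge(2n+1)\nu,\qquad \lambda-b^2=(2n+1)\nu+O_n(1), \tag{10}$$

the second for $\nu\to\infty$ with $ap/\nu$ bounded.

From now on a *mode* is any real triple $(\omega,b,\lambda)$ with $\omega>m$ and $\lambda\ge0$ that obeys the first two bounds in (9). It is *equatorial* if $b\ge0$ and $\lambda=b^2$.

**Lemma 1.** *On $r>r_+$, the function $K-G$ is strictly convex and $(K+G)/r$ is increasing. Hence the set where $P<0$ is empty or is a single barrier $(r_1,r_2)$. There is a barrier if $K_+<0$, and $P/\Delta$ increases for $r>r_2$.*

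*Proof.* Put $x_1=(r-M)/\sqrt\Delta\ge1$, $x_2=mr/\mu\le1$ and $x_3=m\sqrt\Delta/\mu\le1$. Differentiation gives

$$\frac{G''}{m}=x_3+\frac{1-(x_1-x_2x_3)^2}{x_3}\le x_3+\frac{1-(1-x_3)^2}{x_3}=2 ,$$

while $K''=2\omega>2m$.

Next, $(K/r)'=\omega(1-a^2/r^2)+aL/r^2$. Since $(Mr-A)^2-A\Delta=d^2r^2$, we have $(\sqrt\Delta/r)'\ge\sqrt A/r^2$, and so $(G/r)'>a\mu/r^2$. By (9) the sum of the two derivatives is positive.

Finally, $P/\Delta=\psi(\psi+2\mu)$ with $\psi=(K-G)/\sqrt\Delta$. For $r>r_2$, $\psi$ is the product of the positive increasing functions $(K-G)/(r-r_2)$ and $(r-r_2)/\sqrt\Delta$. ∎

The instanton action of a mode is

$$S=\max(H,0)+B,\qquad B=2\int_{r_1}^{r_2}\frac{\sqrt{-P}}{\Delta}\,dr, \tag{11}$$

with $B=0$ if there is no barrier. It is nondecreasing in $\lambda$ and homogeneous of degree one in $(m,e,\omega,b,\sqrt\lambda)$. We therefore set $h=1$ until Sec. IV.

We next write $S$ as a contour integral. Let $b\ge0$ and $\lambda>0$, and suppose there is a barrier. Since $P(0)\le-Q^2\lambda<0\le P(r_-)$, the other two zeros of $P$ satisfy $r_4<0<r_3\le r_-$. Choose the branch $\sqrt P\sim pr^2$ with cuts $[r_4,r_3]$ and $[r_1,r_2]$. At infinity,

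$$\frac{\sqrt P}{\Delta}=p+\frac\eta r+\dots,\qquad \eta=\frac{M(2\omega^2-m^2)-eQ\omega}{p}.$$

The residues at $r_\pm$ are $\mp|K_\pm|/2d$. The counterclockwise loops around the two cuts give $iJ$ and $-iB$, where

$$J=2\int_{r_4}^{r_3}\frac{\sqrt{-P}}{\Delta}\,dr .$$

Hence $2\pi\eta=J-B+\pi(|K_-|-|K_+|)/d$. Using $K_+-K_-=2d(2M\omega-eQ)$, we find

$$S=S_0(\omega)+J+\frac{2\pi}{d}\max(K_-,0), \tag{12}$$

$$S_0=2\pi(2M\omega-eQ-\eta)=\frac{4\pi v^2(eQ-Mmv)}{1-v^2},\qquad v=\frac{\omega-p}{m}\in(0,1).$$

The cases $\lambda=0$, and $d=0$ with $K_+<0$, follow by continuity. The derivative $dS_0/dv$ has the sign of $2eQ-Mm(3v-v^3)>0$. So $S_0$ is positive and strictly decreasing in $\omega$. We write $\hat S=S_0+J$.

**Lemma 2.** *If $b<0$, then $S(\omega,b,\lambda)\ge S(\omega',0,\lambda)$ for some $\omega'\ge\omega$. For all modes, apart from those with $d=K_+=0$,*

$$\omega+\sqrt\lambda+1/p\le C(1+S). \tag{13}$$

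*Proof.* Let $b<0$, $x=1/r$ and $x_+=1/r_+$. Then $K/r^2=\omega-eQx+a|b|x^2$ is convex in $x$. Put $\omega'=\omega+a|b|x_c^2$, where $x_c=x_+$ if $K_+\ge0$, and $x_c$ is the unique zero of $K$ in $(0,x_+)$ otherwise. We claim that $|K|/r^2\le|\omega'-eQx|$ on $(0,x_+)$.

The difference $\omega'-eQx-K/r^2$ equals $a|b|(x_c^2-x^2)$, which proves the claim when $K_+<0$. When $K_+\ge0$ we also use

$$\omega'-eQx+K/r^2\ge2(\omega-eQx+a|b|x_+x)\ge0 .$$

The term $\max(H,0)$ is the same for the two modes, so the first statement follows.

To bound $\omega+\sqrt\lambda$ we may thus assume $b\ge0$. From $K_+\le S$ we get $\omega\le C(1+S+\sqrt\lambda)$.

- If there is no barrier, evaluate $G\le K$ at $r=r_++\epsilon d$. This gives $\sqrt{2\epsilon\lambda}\le S+C\epsilon(1+S+\sqrt\lambda)$, and we fix $\epsilon$ small.
- If there is a barrier, then $-P\ge Q^2\lambda/2$ for $-c\sqrt\lambda/(\omega+\sqrt\lambda)<r<0$. So $S\ge J\ge c\lambda/(\omega+\sqrt\lambda)$.

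In both cases $X:=\omega+\sqrt\lambda\le C(1+S)$.

Finally, for any mode and $r\ge M$, we have $P=p^2r^4-2(eQ\omega-Mm^2)r^3+O(X^2r^2)$. Thus $-P\ge cr^3$ for $CX^2\le r\le c/p^2$. Either $1/p\le CX$ or $B\ge c/p$. ∎

## III. The Mode of Least Action

**Proposition 1.** *The least action is $S_*$. It is attained only at one equatorial mode $(\omega_*,b_*,b_*^2)$, which has $b_*>0$ and depends continuously on the parameters. Outside any fixed neighborhood of this mode, $S-S_*$ has a positive lower bound that is uniform on $\mathcal K$.*

*Near this mode, $r_3<r_-$ and $S=\max(H,\hat S)$. The top of the equatorial barrier is at $K_+=F(b)=d\,\sigma(b)/2\pi$, where $\sigma$ is smooth up to $d=0$. With $w=K_+-F(b)$ and $\gamma=\lambda-b^2$,*

$$H=\sigma(b)+\frac{2\pi w}{d},\qquad \hat S=\sigma(b)-sw+\frac{\pi\gamma}{\sqrt{q_0}}+O\big((|w|+\gamma)(|b-b_*|+|w|+\gamma)\big). \tag{14}$$

*Here $\sigma(b_*)=S_*$, $\sigma'(b_*)=0$, $\sigma''(b_*)>0$ and $s>0$. At the minimizing mode $P$ has a double zero $r_0$, and $q_0=P''(r_0)/2>0$.*

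*Proof.* By Lemma 2 and monotonicity in $\lambda$, it is enough to minimize over equatorial modes.

**Step 1: a minimizer exists.** At points with $d=K_+=0$ we define

$$S=2\pi g(b),\qquad g(b)=k-\sqrt{\max(k^2-\mu^2,0)},$$

where $k=K'(M)=eQ+2\alpha b$ and $\mu^2=m^2M^2+b^2$. Then $S$ is lower semicontinuous in the mode and the parameters. Away from these points this is Fatou's lemma.

To approach such a point, rescale $r-r_+$ by $d+|K_+|\to0$ and pass to a subsequence. By Fatou's lemma, $\liminf S$ is at least the action of the near-horizon problem, in which $\mu$ is constant and $K$ is linear with slope $k$. That action is nondecreasing in $\mu$, and for $\mu<k$ it is at least $2\pi(k-\sqrt{k^2-\mu^2})$. With a barrier, this follows from the residue calculation of Sec. II, with $J=0$ and $\eta=\sqrt{k^2-\mu^2}$. Without one, it follows because $K\ge G$ means $K_+/d\ge k-\sqrt{k^2-\mu^2}$.

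By (13), and since $g(b)\to\infty$ as $b\to\infty$, a minimizer exists.

**Step 2: a minimizer has no barrier, unless $d=K_+=0$.** Suppose that it has one. For $b=0$ the barrier disappears at

$$\omega_0=\sup_{r>r_+}\frac{eQ+m\sqrt\Delta}{r},\qquad m<\omega_0\le\frac{eQM}{A}.$$

The upper bound uses $\sqrt{A\Delta}\le Mr-A$. For $\omega<\omega_0$ we have $K_-<0$ and $S=S_0(\omega)$, which decreases with $\omega$. So the minimizer has $b>0$.

There $S$ is smooth. This follows from (12) if $K_-<0$, and from (11) otherwise, because then $K_+>0$. We show that the gradient of $S$ cannot vanish. Put

$$\varepsilon=\sqrt{e^2-m^2},\qquad \bar M=\sqrt{M^2-Q^2}\ge a,\qquad \omega_c=\frac{eM+\varepsilon\bar M}{Q}.$$

*Case $\omega\le\omega_c$.* Let $f=\Delta-a^2$, whose smaller zero is $\bar r=M-\bar M<r_-$. At fixed $\omega$,

$$\partial_bJ=2\int_{r_4}^{r_3}\frac{D\,dr}{\Delta\sqrt{-P}},\qquad D=b\Delta+aK=bf+ar(\omega r-eQ). \tag{15}$$

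We have $D>0$ for $r\le0$, and $D(\bar r)<0$ because $\omega_c\bar r<eQ$. Let $r_D\in(0,\bar r)$ be the first zero of $D$. At $r_D$,

$$K=-\frac{b\Delta}{a}<0,\qquad P=\frac{\Delta r^2}{f}\big[(eQ-\omega r)^2-m^2f\big].$$

The bracket is nonnegative, since $eQ-\omega r_D\ge eQ-\omega_cr_D>0$ and

$$(eQ-\omega_cr)^2-m^2f=\Big(\varepsilon Q-\frac{\varepsilon M+e\bar M}{Q}\,r\Big)^2 .$$

Therefore $r_3\le r_D$, and $\partial_bJ>0$. Moreover $P>0$ on $(r_3,r_-]$, so $K$ cannot vanish there and $K_-<0$. By (12), $\partial_bS=\partial_bJ>0$.

*Case $\omega>\omega_c$.* A minimizer has $K_+\le\omega_0r_+^2-eQr_+$. For $d>0$ this holds because $H\le S\le S(\omega_0,0,0)$, and for $d=0$ it says $K_+\le0$. Hence

$$ab\ge r_+^2(\omega-\omega_0)>r_+^2\,\varepsilon a/Q,\qquad\text{so}\qquad b>\varepsilon Q .$$

Vary the mode in the direction $\delta\omega=\omega-eQ/2M$, $\delta b=b+eQA/2Ma$. Then $\delta K=K-eQ\Delta/2M$, and in particular $\delta K_+=K_+$. Substituting $K^2=P+\mu^2\Delta$ in the variation of (11) gives

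$$\delta S=S+\frac{eQ}{M}\int_{r_1}^{r_2}\frac{Y\,dr}{\sqrt{-P}},\qquad Y=\Big(\omega-\frac{2Mm^2}{eQ}\Big)r^2-eQr+\frac{Q^2b}{a}. \tag{16}$$

Since $e^2\ge2m^2$, the leading coefficient of $Y$ is at least $\omega-eM/Q>\varepsilon a/Q$. The discriminant is then less than $e^2Q^2-4\varepsilon^2Q^2<0$. So $Y>0$ and $\delta S>0$.

**Step 3: identification of the minimizer.** Let $d>0$. The inequality $K\ge G$ at radius $r$ is equivalent to $K_+\ge\varphi(r,b)$, where

$$\varphi=\frac{r_+^2\sqrt{\Delta(m^2r^2+b^2)}-eQrr_+(r-r_+)-ab(r^2-r_+^2)}{r^2}. \tag{17}$$

So there is no barrier exactly when $K_+\ge F(b):=\max_r\varphi(r,b)$, and we must minimize $\sigma=2\pi F/d$.

The frequency at the top of the barrier is at least $\omega_0>m$. By Lemma 1 the maximum in $r$ is therefore unique and nondegenerate. Thus $F$ is smooth, with

$$F''=\varphi_{bb}-\varphi_{rb}^2/\varphi_{rr}>0,\qquad F'(0)<0 .$$

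It has a unique minimum at some $b_*>0$, with the maximum in $r$ attained at $r_0$. The point $(r_0,b_*)$ is a saddle of $\varphi$, so $F(b_*)=\max_r\min_b\varphi$. Now

$$\min_b\varphi=\frac{m\sqrt{r_+^4\Delta-a^2(r^2-r_+^2)^2}-eQr_+(r-r_+)}{r},$$

and the substitution $r=r_++2dz$ gives (2).

For $d=0$ we minimize $g(b)$. Where $k\le\mu$, we have $g(b)\ge eQ>g(0)$. On the interval where $k>\mu$, $g(b)$ is strictly convex and obeys $g^2-2kg+\mu^2=0$. Differentiating this relation shows that at the minimum

$$b_*=2\alpha g,\qquad \sqrt{k^2-\mu^2}=\varpi,\qquad g''=1/\varpi, \tag{18}$$

with $g$ and $\varpi$ as in (5). Elementary maximization of (2) at $d=0$ also gives $S_*=2\pi g$.

**Step 4: the slope is positive.** For $d>0$, $B$ continues analytically through the top of the barrier as a loop integral. The continued action equals $H$ along the top and is stationary along it at $b_*$. Its gradient in $(\omega,b)$ is therefore $-s\nabla K_+$ for some $s$, and $s\ge0$ by minimality.

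If $\omega_*>\omega_c$, Eq. (16) would give $-sK_+>0$ with $K_+>0$, which is impossible. So the first case of Step 2 applies, with $r_1=r_2=r_0$. It gives $r_3<r_-$, $K(r_3)<0$ and $s=\partial_bJ/a>0$.

For $d=K_+=0$ we have $K=(r-M)(\omega r+\alpha b)$ and $P=(r-M)^2q(r)$, with $q=(\omega r+\alpha b)^2-m^2r^2-b^2$. Since $q(M)=k^2-\mu^2>0$ near $b_*$, again $r_3<r_-$ and $K(r_3)<0$. Residues give $J=2\pi(\eta-\sqrt{q(M)})$, that is, $\hat S=2\pi g(b)$.

In (15) we now have $D=(r-M)[L(r-M)+ak]$. The integral follows from

$$\int_{r_4}^{r_3}\frac{dr}{(\rho-r)\sqrt{-q(r)}}=\frac{\pi}{\sqrt{q(\rho)}}\qquad(\rho>r_3) \tag{19}$$

and its derivative in $\rho$. At $b_*$ it equals $2\pi b\,(\varpi^2+\alpha^2\mu^2-\alpha kb)/\varpi^3$. Using (18),

$$s=\frac{\partial_bJ}{a}=\frac{4\pi g\,(\varpi^2-\alpha^2g^2)}{M\varpi^3}. \tag{20}$$

This is positive because $\varpi>2am$ and $g<mM$.

**Step 5: local form and uniformity.** Since $r_3<r_-$, the function $\hat S$ is analytic near the minimizer, jointly with the parameters and including $d=0$. Writing $P=(r-r_0)^2q$ and using (19) gives $\partial_\lambda\hat S=\pi/\sqrt{q_0}$.

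Nearby modes with a barrier have $K(r_3)<0$, and hence $K_-<0$. For them $S=\hat S>H$. As $K_+$ increases, the barrier therefore disappears where $2\pi K_+=d\hat S$. This equation has a unique smooth local solution, because the $K_+$-derivative of $2\pi K_+-d\hat S$ is $2\pi+sd>0$ at the minimizer. This proves $S=\max(H,\hat S)$ and (14), with $\sigma=2\pi g(b)$ at $d=0$. Since $\sigma''>0$, the minimizer is continuous in the parameters.

Finally, take any sequence of parameters and modes with $S-S_*\to0$. We may assume that the parameters converge. By Lemma 2, lower semicontinuity and $b_*>0$, we have $b\ge0$ eventually, and $(\omega,b)\to(\omega_*,b_*)$. Monotonicity in $\lambda$ and (14) then force $\gamma\to0$. This gives the uniform gap. ∎

## IV. Mean Number of Emitted Particles

We now restore $h$, so that $S\ge S_*\ge c/h$. Neighborhoods refer to the rescaled mode $(h\omega,hb,h^2\lambda)$. Put $\ell=d+h|K_+|$.

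**Proposition 2.** *There is $\delta>0$ with the following property. Consider modes within distance $\delta$ of the minimizer, with $K_+\ne0$, $H\le S_*+\delta/h$, and $\ell\ge h^j$ for some fixed $j$. Then*

$$\frac1N=e^{H}+e^{\hat S}\,\big[1+O(h\log(1/h))\big]. \tag{21}$$

A spectrum of this shape was found for the near-extremal non-rotating hole in Ref. [11]. Our proof continues the outgoing wave around the horizon, an idea due to Damour and Ruffini [17] (see also Ref. [18]).

*Proof.* Let $d>0$, and let $R\sim r^{i\eta-1}e^{ipr}$ be the outgoing solution. Its flux $\Delta\,\mathrm{Im}(\bar RR')$ equals $p$. Near the horizon,

$$R\simeq A_+(r-r_+)^{iK_+/2d}+A_-(r-r_+)^{-iK_+/2d},$$

so that $K_+(|A_+|^2-|A_-|^2)=p$ and $T=1-|A_-/A_+|^2$.

Continue $R$ through the upper half plane to $(r_-,r_+)$. Its flux there is $\mathcal F=K_+(|A_+|^2e^{-H/2}-|A_-|^2e^{H/2})$. Eliminating $A_\pm$ gives the exact identity

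$$\frac1N=e^H-e^{H/2}\,\frac{\mathcal F}{p}. \tag{22}$$

We evaluate $\mathcal F$ at $r=M$ by integrating (6) down the line $r=M+iy$. With $d\tau=dy/(y^2+d^2)$, the equation is $R_{\tau\tau}=PR$, and $\mathcal F=\mathrm{Re}(\bar RR_\tau)$ at $y=0$.

The zeros $r_3,r_4$ lie to the left of this line at a distance of order one. We claim that the other two zeros satisfy $c\ell\le\mathrm{Re}(r_i-M)\le|r_i-M|\le C\ell$. This is clear when $d$ is not small.

For small $d$, $h^2P(M)$ is of order $\ell^2$ and $h^2P'(M)=O(\ell)$. So the product of the two numbers $r_i-M$ is of order $\ell^2$, and their sum is $O(\ell)$. At or below the top of the barrier both are positive, so the sum is at least $c\ell$. Above the top, $hK_+$ exceeds its value at the top by only $O(\delta d)$, so this bound persists. The claim follows.

For $y>0$, the factor $(r-r_3)(r-r_4)$ has argument in $(0,\pi)$, and $(r_1-r)(r_2-r)$ has argument in $(-\pi,0)$. So $P$ avoids $(-\infty,0]$, and its principal root $P^{1/2}$ has positive real part along the line.

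The Liouville–Green theorem (Ref. [19], Ch. 6, Theorem 11.1) therefore applies to the solution that decays as $y\to+\infty$, which is $R$. It gives

$$R=A_0P^{-1/4}\exp\Big(-\int_0^\tau P^{1/2}d\tau\Big)(1+\epsilon),\qquad |\epsilon|,\ |P^{-1/2}\epsilon_\tau|\le e^{V}-1,$$

where $V$ is the integral of $|P^{-1/4}(P^{-1/4})_{\tau\tau}|\,d\tau$ from the given point to $y=\infty$. By the location of the zeros, $|P_\tau/P|^2+|P_{\tau\tau}/P|\le C(y^2+d^2)$. Hence

$$V\le C\int_0^\infty\frac{dy}{|P|^{1/2}}\le Ch\int_0^\infty\frac{dy}{(\ell+y)(1+y)}=O(h\log(1/h)).$$

It follows that $\mathcal F=-|A_0|^2[1+O(h\log(1/h))]$.

To find $A_0$, compare with $|R|\sim y^{-1}e^{-py-\pi\eta/2}$. This gives

$$\frac{|A_0|^2}{p}=e^{-\pi\eta}\lim_{y_0\to\infty}\exp\Big(\int_{-y_0}^{y_0}\frac{P^{1/2}\,dy}{y^2+d^2}-2py_0\Big).$$

On the line, $P^{1/2}$ is minus the branch used in Sec. II. Close the contour to the left, where it encloses only $r_-$ and the cut $[r_4,r_3]$. The integral equals $2py_0-\pi\eta+\pi|K_-|/d+J+o(1)$. Since $K(r_3)<0$ and $P>0$ on $(r_3,r_-]$, we have $K_-<0$. Therefore $e^{H/2}|A_0|^2/p=e^{\hat S}$, which proves (21) for $d>0$.

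The estimate is uniform in $d$, and it passes to $d=0$ because $T$ is continuous there at fixed $K_+\neq0$. Indeed, in the variable $\int dr/\Delta$, the Liouville–Green error on $(r_+,r_++\rho)$ is $O(\rho)$ uniformly in $d$. Beyond $r_++\rho$ the equation depends regularly on $d$. ∎

For the remaining modes an upper bound is enough.

**Proposition 3.** *For small $h$, every mode with $K_+\ne0$ satisfies*

$$N\le S^C\Big(1+\sqrt{d/|K_+|}\Big)e^{-S}. \tag{23}$$

*Proof.* Without a barrier, $T\le1$ and $S=H$, so there is nothing to prove. Assume there is one. By (13), each of $e$, $\omega$, $|b|$, $\sqrt\lambda$ and $1/p$ is at most $CS$, and so $r_2\le S^C$.

Put $t=-\int_r^\infty dr/\Delta$, so that $R_{tt}+PR=0$. Let $R$ now be the solution that is ingoing at the horizon, with unit amplitude there. Its flux is $-K_+$. A subscript $1$ denotes a value at $r_1$.

*(i) Before the barrier.* The energy $\mathcal E=|R_t|^2+P|R|^2$ starts at $2K_+^2$ and obeys $(\log\mathcal E)_t\le\max(P_t,0)/P$. By Lemma 1, $P$ is the product of two positive factors:

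- For $K_+>0$, these are the decreasing factor $K-G$ and the increasing factor $K+G$.
- For $K_+<0$, they are the decreasing factor $-(K+G)/r$ and the factor $r(G-K)$, in which $G-K$ is concave.

In both cases $\mathcal E_1\le2|K_+|(r_1/r_+)\max_{[r_+,r_1]}(G+|K|)$. Since $|K(r_1)|=G(r_1)$ and $r_1-r_+\le\sqrt{\Delta_1}$, we get

$$|R_t(t_1)|^2\le S^C|K_+|\sqrt{\Delta_1}.$$

*(ii) Inside the barrier.* Make the Langer-type substitution $\xi=-\log|t|$, $u=R/\sqrt{|t|}$. It preserves Wronskians and gives

$$u_{\xi\xi}=Wu,\qquad W=\tfrac14-t^2P .$$

Note that $t^2\Delta=(d|t|/\sinh d|t|)^2$ is at most $1$ and is nondecreasing in $r$.

On the barrier, $W=\frac14+f_1f_2$ with $f_1=t^2\Delta$ and $f_2=-P/\Delta\in[0,S^C]$. The rational function $f_2$ has a bounded number of monotone pieces. The inequality

$$|d\log W|\le\frac{(\max f_2)\,df_1}{\frac14+f_1\max f_2}+\frac{|df_2|}{\frac14+f_2}$$

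shows that the variation of $\log W$ is at most $C\log S$.

Let $u_a$ correspond to the real solution of $R_{tt}+PR=0$ that has value $1$ and derivative $0$ at $t_1$. On the barrier $u_a'\ge u_a/2>0$, with primes denoting $d/d\xi$. The function $\Psi=u_a'+\sqrt W\,u_a$ obeys

$$\Psi'\ge\big(\sqrt W-|(\log\sqrt W)'|\big)\Psi .$$

Also $\int\sqrt W\,d\xi\ge B/2$, and $W=\frac14$ at both ends. Hence $u_a'\ge S^{-C}|t_1|^{-1/2}e^{B/2}$ at $r_2$.

*(iii) Beyond the barrier.* By Lemma 1, $W$ decreases for $r>r_2$ and has a single zero $\xi_0$ there. Up to $\xi_0$, $u_a'$ keeps increasing.

Let $u_b$ be the solution with $u_b=1$ and $u_b'=0$ at $\xi_0$. Expanding $u$ in $u_a,u_b$ and computing its flux gives

$$|K_+|\,u_a'(\xi_0)\le|R_t(t_1)|\,|u'(\xi_0)| .$$

Therefore $|u'(\xi_0)|^2\ge S^{-C}|K_+|e^B/(|t_1|\sqrt{\Delta_1})$. For $\xi>\xi_0$ the quantity $|u'|^2-W|u|^2$ is nondecreasing, so it obeys the same lower bound.

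For $r\ge S^C$, the function $\chi=\sqrt\Delta R$ satisfies $d^2\chi/dr^2+U\chi=0$. Here $U=(P+d^2)/\Delta^2$ tends to $p^2$ and has variation at most $p^2/2$. So $|d\chi/dr|^2+U|\chi|^2$ changes by a bounded factor on the way to infinity. Its limit is $2p^2(|A_{\rm in}|^2+|A_{\rm out}|^2)=2p|K_+|(2-T)/|T|$. Thus

$$\frac{|T|}{2-T}\le S^C\,|t_1|\sqrt{\Delta_1}\;e^{-B}.$$

If $T<0$, then $B=S$ and the right side is less than $\frac12$. So in all cases $|T|$ obeys a bound of the same form.

*(iv) The thermal factor.* We have $|e^H-1|^{-1}\le C(1+d/|K_+|)e^{-\max(H,0)}$. This proves (23) unless $|K_+|\le dS^{-C}$.

In that last case the point where $\sqrt\Delta=2|K_+|$ has $r-r_+\le2K_+^2/d$. At this point $|K|<2|K_+|\le G$, so it lies in the barrier. Hence $\sqrt{\Delta_1}\le2|K_+|$, and

$$|t_1|\sqrt{\Delta_1}\le C(\sqrt{\Delta_1}/d)^{1/2}\le C\sqrt{|K_+|/d}.$$

This gives (23) again. ∎

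## V. Total Emission Rate

We first discard the modes not covered by Proposition 2. By (9) and (13), a mode has $\omega,|L|,n\le CS$. At fixed $L$, $K_+$ is linear in $\omega$ with slope $r_+^2+a^2$, so the singularity in (23) is integrable.

Summing (23) over unit intervals of $S$, the modes with $S\ge S_*+c/h$ contribute at most $h^{-C}e^{-S_*-c/h}$. By Proposition 1, these include all modes outside the $\delta$-neighborhood and all modes with $H>S_*+\delta/h$. The modes with $\ell<h^j$ contribute at most $h^{j-C}e^{-S_*}$. Both contributions are $o(e^{-S_*})$ once $j$ is fixed large enough.

We may therefore replace $N$ by $(e^H+e^{\hat S})^{-1}$ and restrict to the neighborhood of the minimizer. There (10) and (14) give

$$\max(H,\hat S)\ge S_*+c\,\big[h(b-b_*)^2+|w|+n\big].$$

Dominated convergence applies along any sequence $h\to0$ with convergent parameters, which gives uniformity on $\mathcal K$. For fixed $n$, bounded $w$ and $b-b_*=O(h^{-1/2})$, the errors in (10) and (14) contribute $o(1)$ to the exponents. The sum over $L$ is a Riemann sum, and $dL\,d\omega=db\,dw/r_+^2$.

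Put $\vartheta=sd/(2\pi+sd)\in[0,1)$. The integral over $w$ is

$$\int_{-\infty}^{\infty}\frac{dw}{e^{2\pi w/d}+e^{-sw+x}}=\frac1s\,\frac{\pi\vartheta}{\sin\pi\vartheta}\,e^{-(1-\vartheta)x},\qquad x=\frac{\pi(2n+1)\nu}{\sqrt{q_0}} .$$

The sum over $n$ is geometric, and the integral over $b$ is Gaussian. We obtain

$$\Gamma=\frac{1}{4\pi r_+^2\,s}\,\frac{\pi\vartheta}{\sin\pi\vartheta}\,\sqrt{\frac{2\pi}{\sigma''(b_*)}}\;\frac{e^{-S_*}\,[1+o(1)]}{\sinh\!\big(\pi(1-\vartheta)\nu/\sqrt{q_0}\big)} . \tag{24}$$

The prefactor is of order $h^{-1/2}$ and is continuous on $\mathcal K$. The same argument shows that the emitted particles carry energy and angular momentum at the rates $\omega_*\Gamma$ and $L_*\Gamma$ to leading order, where $L_*=b_*+a\omega_*$.

We now apply (24) to the non-extremal hole. Here $r_0=r_++2dz$, with $z$ the maximizer in (2). A subscript $0$ on $\Delta$, $\mu$ or $G$ denotes its value at $r_0$. The equations $\varphi_b=0$ and $K=G$ give

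$$b_*=\frac{amr_0(r_0^2-r_+^2)}{\sqrt{r_+^4\Delta_0-a^2(r_0^2-r_+^2)^2}},\qquad \omega_*=\frac{eQr_0+ab_*+G_0}{r_0^2}.$$

Along the circular orbits, $F=(r_+^2+a^2)(E-\Omega_HL-e\Phi_H)$ and $b=L-aE$. So $F'=0$ says that the orbital angular velocity $dE/dL$ equals $\Omega_H$. At this orbit,

$$E''=\frac{r_+^4\,F''}{(r_+^2+a^2)^3},$$

with $F''$ given in Step 3.

In Carter's separated equations of motion [20], the squared radial velocity is $P$ and the frequency of small polar oscillations is $\nu$. Coordinate time advances at the rate

$$\mathcal T=\frac{(r_0^2+a^2)G_0}{\Delta_0}+ab_*=\frac{\mu_0\,r_0^2\,(r_+^2+a^2)}{r_+^2\sqrt{\Delta_0}} .$$

Hence $\Lambda=\sqrt{q_0}/\mathcal T$ and $\Omega_\theta=\nu/\mathcal T$.

Differentiating $B=\hat S-H$ with respect to $K_+$ at the top of the barrier gives

$$s+\frac{2\pi}{d}=\frac{2\pi G_0r_0^2}{r_+^2\Delta_0\sqrt{q_0}}=\frac{2\pi\kappa}{d\,\Lambda}.$$

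Thus $1-\vartheta=\Lambda/\kappa$, and $s>0$ is the statement $\Lambda<\kappa$. Substitution in (24) gives (3).

For the extremal hole, $\vartheta=0$, $q_0=\varpi^2$ and $\sigma''=2\pi/\varpi$, while $s$ is given by (20). From (18) and $K_+=0$,

$$M\omega_*=eQ+2\alpha^2g,\qquad L_*=\alpha(M\omega_*+2g),\qquad Mp_*=|M\omega_*-g| .$$

Then $\nu^2=L_*^2-a^2p_*^2$ is the expression in (5), and (24) becomes (4). This completes the proof of the Theorem. ∎

We compare with earlier results. As $a\to0$, Eq. (2) gives $S_*=2\pi r_+^2(e-\sqrt{e^2-m^2})/Q$, which at extremality is the exponent of Refs. [9,11]. For $e\gg m$, it gives $S_*\simeq\pi m^2r_+^2/eQ$, the Schwinger exponent for the field on the equator of the horizon.

If also $\nu\ll\varpi$, the prefactor in (4) reduces to

$$\frac{(eQ)^{7/2}}{8\sqrt3\,\pi^3a\,m^3M^3}.$$

This equals the leading term obtained by integrating Schwinger's scalar rate over the exterior, in the manner of Ref. [12].

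At finite $e/m$ that local estimate is wrong by an exponentially large factor, except at special parameter values. For an extremal hole, Eq. (5) shows that it is too large when $a<M/2$ and too small when $a>M/2$.

## VI. Conclusion

We have obtained the total emission rate of charged scalars from a Kerr–Newman black hole, with its prefactor, in a single formula that holds from finite temperature down to extremality. The contour integral that controls the mean number passes between the two horizons and encloses the inner one. It stays finite when the horizons merge, which removes the restriction of Ref. [4] to non-extremal holes. Under the conditions (1), no path below the barrier improves on the co-rotating orbit, and the Schwinger discharge of the extremal hole is the zero-temperature limit of thermal activation.

The result has limits. It concerns a free scalar on a fixed background, and counts the particles of charge $e$ that reach infinity according to (8). Bound states, back reaction and quantum-gravitational corrections at very low temperature [10] are not included. The error term is not claimed to be uniform as $a\to0$ or as $eQ\to mM$. The condition $e\ge\sqrt2\,m$ enters only in the estimate of (16), and we have not settled whether it can be dropped.
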